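\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\term}[1]{{\textit{\textbf{#1}}}}

\title[Uo-convergence in dual spaces]{Elementary Proofs of Gao's Theorems on Uo-Convergence in Dual Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Unbounded order convergence (uo-convergence) is an abstract form of almost everywhere convergence. Gao proved that a Banach lattice $X$ is order continuous iff all norm bounded uo-null nets in $X^*$ are $w^*$-null, and that $X$ is order continuous and atomic iff all $w^*$-null nets in $X^*$ are uo-null. We give short proofs of both theorems from first principles. The first comes down to one use of the Riesz--Kantorovich formula and one truncation, and the second to a dimension count. No disjoint sequence theorem, approximation theorem for the dual ball, or Rademacher-type sequence is needed.
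\end{abstract}
\maketitle

\section{Introduction}
This note gives simpler proofs of the main results of \cite{gao}. Throughout, $X$ is a real Banach lattice, and our terminology is that of \cite{ab}. A net $(x_\alpha)$ in a vector lattice is \term{uo-null}, written $x_\alpha\xrightarrow{uo}0$, if $\abs{x_\alpha}\wedge u$ tends to $0$ in order for each positive vector $u$. The space $X$ is \term{order continuous} if $x_\alpha\downarrow0$ implies $\norm{x_\alpha}\to0$. A net $(f_\alpha)$ in $X^*$ is $\abs{\sigma}(X^*,X)$-null if $\abs{f_\alpha}(x)\to0$ for all $x\in X_+$.

Wickstead \cite{wi} compared uo-convergence with weak convergence. Gao \cite{gao} made the corresponding comparison in dual spaces by answering two questions:
\begin{enumerate}
\item for which $X$ is every norm bounded uo-null net in $X^*$ $w^*$-null?
\item for which $X$ is every $w^*$-null net in $X^*$ uo-null?
\end{enumerate}

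His answer to the first, \cite[Theorem~2.1]{gao}, is deduced from two substantial results on order continuity, one for each direction: the approximation theorem for the dual ball \cite[Theorem~4.18]{ab}, and the criterion by disjoint sequences in $X^*$ \cite[Corollary~2.4.3]{mn}. The later treatments in \cite[Section~2]{glx} and \cite{wcc} rest on the disjoint sequence theorems \cite[Theorem~4.36]{ab} and \cite[Theorem~2.3.3]{mn}. His answer to the second, \cite[Theorem~3.4]{gao}, also uses a theorem of Chen and Wickstead on atomic duals \cite[Theorem~3.1]{cw}, which he first has to amend, and an embedding of $X^*$ into a space $\mathbb{R}^\Gamma$.

We prove both theorems in full, as Theorems~\ref{A} and~\ref{B}, without any of these results or substitutes for them. The statements are Gao's; only the proofs are offered as new. We do not treat the further results in \cite[Section~4]{gao}.

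\medskip
Besides the Hahn--Banach and Alaoglu theorems and elementary lattice calculus, we need the following description of $X^*$; see \cite[Theorem~1.18]{ab}. It is order complete, and an order bounded monotone net in $X^*$ converges pointwise on $X$ to its supremum or infimum. For $f,g\in X^*$ and $x\in X_+$ we have the Riesz--Kantorovich formula
\begin{equation}\label{rk}
(f\wedge g)(x)=\inf\{f(y)+g(x-y):0\leq y\leq x\},
\end{equation}
and the same formula with $\vee$ and $\sup$. By order completeness, $f_\alpha\xrightarrow{uo}0$ in $X^*$ means that
\begin{equation}\label{uo}
\inf_\alpha\,\sup_{\beta\geq\alpha}\big(\abs{f_\beta}\wedge u\big)=0\qquad\text{for all }u\in X^*_+.
\end{equation}
In that case $(\abs{f_\alpha}\wedge u)(x)\to0$ for all $u\in X_+^*$ and $x\in X$.

The next lemma is classical. We include the proof to show that no difficulty is concealed in it. Only its first part is needed for Theorem~\ref{A}.

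\begin{lemma}\label{oc}
\begin{enumerate}
\item\label{oc1} $X$ fails to be order continuous iff $X_+$ contains a decreasing sequence $(x_n)$ with $\inf_n\norm{x_n-x_{n+1}}>0$.
\item\label{oc2} If $X$ is order continuous, then every ideal $J$ with $J^d=\{0\}$ is norm dense in $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that if $D$ is a non-empty bounded set and $D+z\subset D$, then $z=0$.

\eqref{oc1} Let $X$ be order continuous and let $(x_n)$ decrease in $X_+$. The set $D$ of positive lower bounds of $(x_n)$ is directed upwards. If $0\leq z\leq x_n-y$ for all $n$ and all $y\in D$, then $D+z\subset D$, so $z=0$. Thus the net $(x_n-y)_{(n,y)}$ decreases to $0$ and is norm null. Since $0\leq x_n-x_{n+1}\leq x_n-y$, we get $\inf_n\norm{x_n-x_{n+1}}=0$.

Conversely, suppose that $x_\alpha\downarrow0$ but $\norm{x_\alpha}\not\to0$. A norm limit of a decreasing net is its infimum, so $(x_\alpha)$ is not Cauchy. Hence there are $\varepsilon>0$ and $\alpha_1\leq\alpha_2\leq\cdots$ with $\norm{x_{\alpha_n}-x_{\alpha_{n+1}}}>\varepsilon$ for all $n$.

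\eqref{oc2} Fix $x\in X_+$ and put $D=J\cap[0,x]$. Suppose $0\leq z\leq x-y$ for all $y\in D$. For each $v\in J_+$ we have $D+(z\wedge v)\subset D$, so $z\wedge v=0$. Hence $z=0$. Thus $(x-y)_{y\in D}$ decreases to $0$ and is norm null.
\end{proof}

\section{When are bounded uo-null nets $w^*$-null?}

\begin{theorem}[{\cite[Theorem~2.1]{gao}}]\label{A}
For a Banach lattice $X$, the following conditions are equivalent:
\begin{enumerate}
\item\label{A1} $X$ is order continuous,
\item\label{A2} norm bounded uo-null nets in $X^*$ are $w^*$-null,
\item\label{A3} norm bounded uo-null nets in $X^*$ are $\abs{\sigma}(X^*,X)$-null,
\item\label{A4} norm bounded uo-null sequences in $X^*$ are $w^*$-null,
\item\label{A5} norm bounded uo-null sequences in $X^*$ are $\abs{\sigma}(X^*,X)$-null.
\end{enumerate}
\end{theorem}

\begin{proof}
Trivially, \eqref{A3} implies \eqref{A2} and \eqref{A5}, and each of these implies \eqref{A4}.

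\eqref{A1}$\Rightarrow$\eqref{A3}. Let $f_\alpha\xrightarrow{uo}0$ be norm bounded. Taking moduli and scaling, we may assume that $f_\alpha\geq0$ and $\norm{f_\alpha}\leq1$. By Alaoglu's theorem, it is enough to show that every $w^*$-cluster point $f$ of $(f_\alpha)$ is zero.

Suppose not. As $f\geq0$, there is $x\in X_+$ with $f(x)>1$. Put $\delta=\min\{\frac12,f(x)-1\}$. We have $f_\alpha(x)>1$ frequently and $(f_\alpha\wedge f)(x)<\delta$ eventually, so some $\alpha$ satisfies both. By \eqref{rk}, there is $y\in[0,x]$ with $f_\alpha(y)+f(x-y)<\delta$. Therefore,
\[
f(y)>f(x)-\delta\geq1\qquad\text{and}\qquad\norm{x-y}\geq f_\alpha(x)-f_\alpha(y)>\tfrac12.
\]
The first inequality lets us repeat the step with $y$ in place of $x$. This produces a decreasing sequence in $X_+$ whose consecutive terms are more than $\frac12$ apart, contrary to Lemma~\ref{oc}\eqref{oc1}.

\eqref{A4}$\Rightarrow$\eqref{A1}. Suppose that $X$ is not order continuous. By Lemma~\ref{oc}\eqref{oc1} and scaling, there is a decreasing sequence $(x_n)$ in $X_+$ whose differences $d_n=x_n-x_{n+1}$ have norm greater than $2$. Choose $f_n\in X_+^*$ with $\norm{f_n}\leq1$ and $f_n(d_n)>2$, and put $g=\sum_{n\geq1}2^{-n}f_n$. Since $\sum_ng(d_n)\leq g(x_1)$, for each $k$ there is $n_k$ with $2^kg(d_{n_k})<1$. Define
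\[
h_k=(f_{n_k}-2^kg)^+.
\]
Then $\norm{h_k}\leq1$ and $h_k(x_1)\geq h_k(d_{n_k})>2-1$, so $(h_k)$ is bounded and not $w^*$-null. It remains to check that it is uo-null.

We have $g\leq2^{-k}f_{n_k}+2^{-k}(f_{n_k}-2^kg)^-$, and the last term is disjoint from $h_k$. Hence $h_k\wedge g\leq2^{-k}f_{n_k}$. Fix $u\in X^*_+$ and put $v=\inf_m\sup_{k\geq m}(h_k\wedge u)$. For every $m$,
\[
0\leq v\wedge g\leq\sup_{k\geq m}(h_k\wedge u\wedge g)\leq\sum_{k\geq m}2^{-k}f_{n_k},
\]
so $v\wedge g=0$. As $h_k\leq f_{n_k}\leq2^{n_k}g$, it follows that $v\wedge h_k=0$ for all $k$. Thus $v=v\wedge\sup_k(h_k\wedge u)=\sup_k(v\wedge h_k\wedge u)=0$, which is \eqref{uo}.
\end{proof}

\begin{remark}
The devices above have classical antecedents. Splitting a vector repeatedly by \eqref{rk} is the method behind Nakano's theorem on carriers \cite[Theorem~1.67]{ab}. The formula for $h_k$ is a reduced form of the usual disjointification \cite[Lemma~4.35]{ab}; it can be reduced because $(h_k)$ need only be uo-null, not disjoint. The last paragraph of the proof is an instance of testing uo-convergence on a weak unit; cf.~\cite[Corollary~3.5]{gtx}.
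\end{remark}

Gao's theorem on uo-Cauchy nets follows quickly. It was first proved using AL-representations, and other approaches are given in \cite[Theorems~16 and~17]{az} and \cite[Proposition~3.1]{glx}. We include it for completeness. A net $(f_\alpha)$ is \term{uo-Cauchy} if the double net $(f_\alpha-f_\beta)$ is uo-null.

\begin{corollary}[{\cite[Theorem~2.2]{gao}}]
If $X$ is order continuous and $(f_\alpha)$ is a norm bounded uo-Cauchy net in $X^*$, then there is $f\in X^*$ such that $(f_\alpha-f)$ is both uo-null and $\abs{\sigma}(X^*,X)$-null.
\end{corollary}

\begin{proof}
By Theorem~\ref{A}, $\abs{f_\alpha-f_\beta}(x)\to0$ for each $x\in X_+$. So $(f_\alpha)$ has a $w^*$-limit $f$, and
\[
\abs{f_\alpha-f}(x)=\sup_{\abs{y}\leq x}(f_\alpha-f)(y)\leq\liminf_\beta\abs{f_\alpha-f_\beta}(x)\to0.
\]
Fix $u\in X_+^*$. Then $t_\gamma:=\sup_{\alpha,\beta\geq\gamma}(\abs{f_\alpha-f_\beta}\wedge u)\downarrow0$, and for $\alpha,\beta\geq\gamma$ we have $\abs{f_\alpha-f}\wedge u\leq t_\gamma+\abs{f_\beta-f}$. Evaluating at any $x\in X_+$ and taking the limit in $\beta$ gives $\abs{f_\alpha-f}\wedge u\leq t_\gamma$ for all $\alpha\geq\gamma$.
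\end{proof}

\section{When are $w^*$-null nets uo-null?}

An \term{atom} of $X$ is a vector $a>0$ with $[0,a]=\{ta:0\leq t\leq1\}$. The linear span $S$ of the atoms is an ideal, and $X$ is \term{atomic} if $S$ is order dense, that is, if $S^d=\{0\}$. If $a$ is an atom, then \eqref{rk} and its companion read
\begin{equation}\label{at}
(f\wedge g)(a)=\min\{f(a),g(a)\},\qquad(f\vee g)(a)=\max\{f(a),g(a)\}.
\end{equation}
In particular, $\abs{f}(a)=\abs{f(a)}$.

We use two more textbook facts. First, the annihilator in $X$ of an ideal of $X^*$ is an ideal. This is immediate from the formula $f(\abs{x})=\max\{g(x):\abs{g}\leq f\}$ for $f\geq0$; see \cite[Theorem~1.23]{ab}. Second, a finite-dimensional Archimedean vector lattice is lattice isomorphic to some $\mathbb{R}^n$; see \cite[Chapter~II, \S3]{sch}. Hence each non-zero finite-dimensional ideal of $X$ contains an atom of $X$.

\begin{theorem}[{\cite[Theorem~3.4]{gao}}]\label{B}
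For a Banach lattice $X$, the following conditions are equivalent:
\begin{enumerate}
\item\label{B1} $X$ is atomic and order continuous,
\item\label{B2} norm bounded $w^*$-null nets in $X^*$ are uo-null,
\item\label{B3} all $w^*$-null nets in $X^*$ are uo-null.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{B1}$\Rightarrow$\eqref{B3}. Let $f_\alpha\xrightarrow{w^*}0$, fix $u\in X_+^*$, and put $s_\alpha=\sup_{\beta\geq\alpha}(\abs{f_\beta}\wedge u)$. This supremum is the pointwise limit of the increasing net of finite suprema. So for each atom $a$, \eqref{at} gives
\[
s_\alpha(a)=\sup_{\beta\geq\alpha}\,\min\{\abs{f_\beta(a)},u(a)\}\to0.
\]
Thus $\inf_\alpha s_\alpha$ vanishes on $S$, which is norm dense by Lemma~\ref{oc}\eqref{oc2}. This proves \eqref{uo}.

\eqref{B3}$\Rightarrow$\eqref{B2} is trivial.

\eqref{B2}$\Rightarrow$\eqref{B1}. Let $(f_n)$ be a norm bounded uo-null sequence in $X^*$. If a subnet $w^*$-converges to $f$, then by \eqref{B2} it uo-converges to $f$ as well as to $0$, so $f=0$. Hence $f_n\xrightarrow{w^*}0$ by Alaoglu's theorem, and $X$ is order continuous by Theorem~\ref{A}.

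For atomicity it suffices to show that $S$ is norm dense. Otherwise, some non-zero functional vanishes on $S$, and by \eqref{at} so does its modulus. So there is $u>0$ in $X^*$ with $u|_S=0$ and $\norm{u}<1$.

Consider the pairs $(F,f)$, where $F\subset X$ is finite, $f\in F^\perp$ and $\norm{f}\leq1$. Direct them by inclusion of the sets $F$. The net $(F,f)\mapsto f$ is norm bounded and $w^*$-null, hence uo-null. By \eqref{uo}, there is a finite set $F$ such that
\[
h:=\sup\{\abs{f}\wedge u:f\in F^\perp,\ \norm{f}\leq1\}\neq u.
\]
Let $I$ be the ideal of $X^*$ generated by $u-h>0$. We claim that $I\cap F^\perp=\{0\}$. Suppose that $f\in I\cap F^\perp$ has norm one. Then $(\abs{f}-h)^+$ belongs to $I$ and is disjoint from its generator, because
\[
(\abs{f}-h)^+\wedge(u-h)=(\abs{f}\wedge u-h)^+=0.
\]
Hence $\abs{f}\leq h\leq u$, contradicting $\norm{u}<1$. This proves the claim, and so $I$ is finite-dimensional.

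The annihilator $N$ of $I$ in $X$ is therefore a proper closed ideal of finite codimension. It contains $S$, since each member of $I$ is dominated in modulus by a multiple of $u$. The ideal $N^d$ is non-zero by Lemma~\ref{oc}\eqref{oc2}, and it is finite-dimensional because $N^d\cap N=\{0\}$. So $N^d$ contains an atom. But every atom lies in $N$, a contradiction.
\end{proof}

The cluster point argument for order continuity in the last proof is adapted from \cite[Lemma~3.3]{gao}. Playing an ideal against finitely many linear constraints is an idea familiar from Lindenstrauss's proof of Lyapunov's convexity theorem \cite{li}. Here it replaces the appeal to \cite{cw}.

\end{document}
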